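\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\a{\alpha}
\def\e{\varepsilon}
\def\qed{\hskip.15in $\square$ \medskip}

\title{\textbf{Positivity of multipliers for Jack polynomials}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Let $e_k(x)$ be the elementary symmetric functions, with $e_k=0$ for
$k<0$. The nonzero minors of the Toeplitz matrix $(e_{j-i}(x))$ are skew
Schur functions. In particular they are \emph{monomial positive}: all
their coefficients are nonnegative. For nonnegative values of the $x_i$,
the positivity of these minors expresses the fact that $\sum e_k(x)z^k$
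has only real zeros.

Several classical operations preserve the class of real-rooted polynomials
with nonnegative coefficients. Laguerre showed that one may multiply the
$k$-th coefficient by $t^{k(k-1)/2}$ for $0\le t\le1$. Mal\'o showed that
one may multiply two such polynomials coefficient by coefficient. Sokal, in
work with Naqvi \cite{Sokal}, proposed strengthening theorems of this kind
from pointwise to coefficientwise positivity. For Mal\'o's theorem, the
conjecture is that
\begin{equation}\label{e.sokal}
D_{\lambda/\mu}(x,y)=\det\bigl(e_{\lambda_i-\mu_j-i+j}(x)\,
e_{\lambda_i-\mu_j-i+j}(y)\bigr)
\end{equation}
is monomial positive for every skew shape $\lambda/\mu$. Angarone, Kim, Oh
and Soskin \cite{AKOS} proved this for ribbon-like shapes.

In this paper we prove the coefficientwise form of the above theorem of
Laguerre, for all minors and with the parameter treated as a variable
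(Corollary \ref{c.gauss}). We do not prove the conjecture on
(\ref{e.sokal}) in full. For every skew shape, we prove that it holds after
summing over the monomials in $y$ that involve a given set of variables.
We also prove that it holds when all but one of the $y_j$ are equal
(Corollaries \ref{c.average} and \ref{c.one}).

These results come from a statement about Jack polynomials $P_\lambda$ with
an arbitrary parameter $\a\ge0$. We show that the operators multiplying
$P_\lambda$ by $\prod(u+c)$ or by $\prod(u-c)^{-1}$, where $c$ runs over
the contents of $\lambda$, preserve monomial positivity for suitable $u$
(Theorem \ref{t.main}). For the first operator we determine the exact range
of $u$. The results on minors are the case $\a=0$. The conclusion there is
stronger than the minors require, since it applies to each monomial
symmetric function and not only to Schur functions. By duality it therefore
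gives results on $e$-positivity. For example, the sum of the chromatic
symmetric functions of all graphs with $d$ labelled vertices and $m$ edges
is $e$-positive.

Our tools are the nonsymmetric Jack polynomials and the raising operator of
Knop and Sahi \cite{KS}. Two earlier positivity results are close to ours.
The Laplace--Beltrami operator has nonnegative off-diagonal entries in the
monomial basis \cite{Stanley89}, which is the first-order part of Theorem
\ref{t.main} as $u\to\infty$. Chapuy and Do{\l}\k{e}ga \cite{CD} proved
positivity for content products in the power sum basis, with coefficients
that are polynomials in $\a-1$. Their result concerns a different cone,
since a monomial symmetric function is in general not a positive
combination of power sums. We instead extend the operators to all
polynomials and remove one variable at a time from a monomial. If we always
remove a variable of largest exponent, the resulting recursion has no
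negative terms.

\section{Preliminaries}

We follow \cite{Macdonald} for symmetric functions, and $\N$ includes $0$.
The ring of symmetric functions over $\R$ is $\Lambda$. Partitions of the
same size are ordered by dominance. We put
$n(\lambda)=\sum_j\binom{\lambda'_j}{2}$, so that $\mu<\lambda$ implies
$n(\mu)>n(\lambda)$. We write $(u)_\ell=u(u-1)\cdots(u-\ell+1)$. The
\emph{content} of the box $s$ in row $i$ and column $j$ is
$$
c(s)=\a(j-1)-(i-1).
$$

Let $R=\R[x_1,\dots,x_n]$, let $\e_1,\dots,\e_n$ be the standard basis of
$\Z^n$, and let $s_{ij}$ exchange $x_i$ and $x_j$. Define operators on $R$
by
$$
\xi_i=\a x_i\frac{\partial}{\partial x_i}
+\sum_{j\ne i}\frac{x_j}{x_i-x_j}(1-s_{ij}).
$$
They satisfy $w\xi_iw^{-1}=\xi_{w(i)}$ for $w\in S_n$. The operator $\xi_1$
is the first of the Cherednik operators. We need the following facts from
\cite[Sections 3 and 4]{KS}.

\begin{proposition}\label{p.ks}
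Let $\a>0$. The nonsymmetric Jack polynomials $E_\eta$, $\eta\in\N^n$, form
a basis of $R$, with $E_\eta$ homogeneous of degree $|\eta|$. Moreover:
\begin{enumerate}
\item[(a)] $\xi_1E_\eta=\bigl(\a\eta_1-\#\{j:\eta_j>\eta_1\}\bigr)E_\eta$.
\item[(b)] $x_nE_\eta(x_n,x_1,\dots,x_{n-1})
=E_{(\eta_2,\dots,\eta_n,\eta_1+1)}$.
\item[(c)] For a partition $\lambda$ with at most $n$ parts, let
$V_\lambda$ be the span of the $E_\eta$ with $\eta$ a rearrangement of
$\lambda$. Then $V_\lambda$ is $S_n$-stable and contains
$P_\lambda(x_1,\dots,x_n)$.
\end{enumerate}
\end{proposition}

For $\a>0$, define $A_u$ and $B_u$ to be the operators acting on
$V_\lambda$ by the scalars
\begin{equation}\label{e.eigen}
\prod_{s\in\lambda}(u+c(s))\qquad\mbox{and}\qquad
\prod_{s\in\lambda}(u-c(s))^{-1},
\end{equation}
respectively. We use $B_u$ in degrees at most $d$ only when $u>\a(d-1)$, so
that its factors are positive. Both operators commute with $S_n$.

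\begin{lemma}\label{l.commute}
For $F\in R$ and $1\le i\le n$ we have
$$
A_u(x_iF)=x_iA_u\bigl((u+\xi_i)F\bigr).
$$
If $\deg F<d$ and $u>\a(d-1)$, then also
$$
B_u\bigl(x_i(u-\xi_i)F\bigr)=x_iB_u(F).
$$
\end{lemma}

\noindent{\bf Proof:} By symmetry and linearity we may take $i=1$ and
$F=E_\eta\in V_\lambda$. Let $\lambda^+$ be the decreasing rearrangement of
$\eta+\e_1$. It is obtained from $\lambda$ by adding a box in column
$\eta_1+1$ and row $1+\#\{j:\eta_j>\eta_1\}$. By Proposition \ref{p.ks}(a),
the content of this box is the eigenvalue of $\xi_1$ on $E_\eta$. By (b),
the polynomial $x_1E_\eta$ is obtained from an element of $V_{\lambda^+}$
by permuting the variables. Hence it lies in $V_{\lambda^+}$, by (c). Both
identities now follow from (\ref{e.eigen}). \qed

The scalars (\ref{e.eigen}) also define operators $A_u$ and $B_u$ on
$\Lambda$ that are diagonal in the basis $\{P_\lambda\}$. In degrees at
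most $n$ these are the restrictions of the operators above. On $\Lambda$
the definition makes sense for $\a=0$ as well. Indeed, the matrix
expressing the $P_\lambda$ in terms of the $m_\mu$ is unitriangular, its
entries are rational functions of $\a$ regular at $0$, and
$P_\lambda=e_{\lambda'}$ at $\a=0$ \cite[VI.10]{Macdonald}. Thus the
matrices of $A_u$ and $B_u$ in the monomial basis are continuous at $\a=0$.
For $\a=0$ these operators are the ring homomorphisms given by
\begin{equation}\label{e.zero}
A_ue_k=(u)_k\,e_k,\qquad B_ue_k=\frac{e_k}{u(u+1)\cdots(u+k-1)}.
\end{equation}

Finally we record a standard duality.

\begin{lemma}\label{l.dual}
Let $\psi$ be a function on partitions. Define operators $U$ and $U^*$ on
$\Lambda$ by $Ue_\gamma=\psi(\gamma)e_\gamma$ and
$U^*m_\gamma=\psi(\gamma)m_\gamma$. If
$Um_\lambda=\sum_\mu a_{\lambda\mu}m_\mu$, then
$U^*e_\mu=\sum_\lambda a_{\lambda\mu}e_\lambda$.
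\end{lemma}

\noindent{\bf Proof:} We have
$$
\prod_{i,j}(1+x_iz_j)=\sum_\gamma e_\gamma(x)m_\gamma(z)
=\sum_\lambda m_\lambda(x)e_\lambda(z).
$$
The first sum shows that applying $U$ in $x$ has the same effect as
applying $U^*$ in $z$. Now compare coefficients of $m_\mu(x)$ in the second
sum. \qed

\section{The positivity theorem}

For $\eta\in\N^n$, let $p(\eta)$ be the number of nonzero entries of
$\eta$.

\begin{theorem}\label{t.main}
Let $\a>0$.
\begin{enumerate}
\item[(a)] For every $\eta\in\N^n$,
$$
A_ux^\eta=\sum_{\ell\ge p(\eta)}(u)_\ell\,F_{\eta,\ell}(\a,x),
$$
where the $F_{\eta,\ell}$ are polynomials in $\a,x_1,\dots,x_n$ with
nonnegative integer coefficients.
\item[(b)] For real $u$, the operator $A_u$ preserves monomial positivity
in $R$ if and only if $u\in\{0,1,\dots,n-1\}$ or $u>n-1$.
\item[(c)] If $u>\a(d-1)$, then $B_u$ preserves monomial positivity in
degrees at most $d$.
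\end{enumerate}
For symmetric functions the same positivity holds for all $\a\ge0$. That
is, $A_um_\lambda$ is a nonnegative integer combination of the
$(u)_\ell\,\a^jm_\mu$, and $B_um_\lambda$ is monomial positive when
$u>\a(|\lambda|-1)$.
\end{theorem}

At $\a=0$ the contents are integers, and this leads to a second positivity
statement. Let $\Gamma_t$ be the ring homomorphism defined by
$\Gamma_te_k=t^{k(k-1)/2}e_k$.

\begin{theorem}\label{t.gauss}
Write $\Gamma_tm_\lambda=\sum_\mu a_{\lambda\mu}(t)m_\mu$. Then
$$
(1+r)^{n(\mu)}\,a_{\lambda\mu}\Bigl(\frac1{1+r}\Bigr)
$$
is a polynomial in $r$ with nonnegative integer coefficients.
\end{theorem}

In general $\xi_i$ has off-diagonal entries of both signs in the monomial
basis. The first lemma identifies monomials on which the negative entries
do not occur.

\begin{lemma}\label{l.largest}
Let $\eta\ne0$, and choose $i$ with $\eta_i$ maximal. Put $\nu=\eta-\e_i$
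and $m=\#\{j\ne i:\eta_j=\eta_i\}$. Let
$$
S=\{\nu-h(\e_i-\e_j)\ :\ j\ne i,\ 1\le h\le\nu_i-\nu_j\}.
$$
Then
$$
\xi_ix^\nu=(\a\nu_i-m)x^\nu+\sum_{\sigma\in S}x^\sigma.
$$
Every $\sigma\in S$ satisfies $p(\sigma)\ge p(\nu)$ and
$\|\sigma+\e_i\|<\|\eta\|$, where $\|\cdot\|$ is the Euclidean norm.
\end{lemma}

\noindent{\bf Proof:} Fix $j\ne i$, and put $a=\nu_i$ and $b=\nu_j$. By the
choice of $i$ we have $b\le a+1$, with equality for exactly $m$ values of
$j$. The formula follows from
$$
\frac{x_j}{x_i-x_j}(1-s_{ij})\,x_i^ax_j^b=
\begin{cases}
\sum_{h=1}^{a-b}x_i^{a-h}x_j^{b+h} & \mbox{if } b\le a,\\
-x_i^ax_j^b & \mbox{if } b=a+1.
\end{cases}
$$
If $1\le h\le a-b$, then $b+h>0$, and $a-h=0$ is possible only when $b=0$.
Thus $p(\sigma)\ge p(\nu)$. Finally,
$$
\|\eta\|^2-\|\sigma+\e_i\|^2=2h(a+1-b-h)>0.
$$
This proves the lemma. \qed

For distinct numbers $a_0,\dots,a_q$, let $f[a_0,\dots,a_q]$ denote the
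divided difference of a polynomial $f$.

\begin{lemma}\label{l.divided}
Let $f_m(z)=(z)_m$. If $a_0>a_1>\dots>a_q$ are nonnegative integers, then
$f_m[a_0,\dots,a_q]\ge0$.
\end{lemma}

\noindent{\bf Proof:} The cases $m=0$ and $q=0$ are clear, and we use
induction on $m$. If $a_0<m$, then $f_m$ vanishes at every $a_j$, so the
divided difference is zero. If $a_0\ge m$, apply the Leibniz rule to
$f_m=(z-m+1)f_{m-1}$. It gives
$$
f_m[a_0,\dots,a_q]=(a_0-m+1)f_{m-1}[a_0,\dots,a_q]+f_{m-1}[a_1,\dots,a_q],
$$
and both terms are nonnegative. \qed

\noindent{\bf Proof of Theorem \ref{t.main}:} We have $A_u1=B_u1=1$. For
$\eta\ne0$, use the notation of Lemma \ref{l.largest}. Taking $F=x^\nu$ in
Lemma \ref{l.commute} gives
\begin{align}
A_ux^\eta&=x_i\Bigl((u-m+\a\nu_i)A_ux^\nu
+\sum_{\sigma\in S}A_ux^\sigma\Bigr),\label{e.recA}\\
(u+m-\a\nu_i)\,B_ux^\eta&=x_iB_ux^\nu
+\sum_{\sigma\in S}B_ux^{\sigma+\e_i}.\label{e.recB}
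\end{align}

(a) We use induction on $|\eta|$. Since $p(\nu)\ge m$, every $(u)_\ell$
occurring in $A_ux^\nu$ has $\ell\ge m$. For such $\ell$, both coefficients
in
\begin{equation}\label{e.falling}
(u-m)(u)_\ell=(u)_{\ell+1}+(\ell-m)(u)_\ell
\end{equation}
are nonnegative. Hence (\ref{e.recA}) expresses $A_ux^\eta$ in terms of the
$(u)_\ell$ with coefficients in $\N[\a,x]$.

It remains to see that only $\ell\ge p(\eta)$ occur. If $\eta_i\ge2$, this
follows from $p(\sigma)\ge p(\nu)=p(\eta)$. If $\eta_i=1$, then $\nu_i=0$,
the set $S$ is empty, and $m=p(\eta)-1$. In that case (\ref{e.falling})
shows that $(u)_m$ has coefficient zero.

(b) For $u\in\N$, positivity follows from (a). For $u>n-1$ it follows from
(\ref{e.recA}) by induction, because $m\le n-1$. For any other real $u$,
some $k$ with $1\le k\le n$ has $(u)_k<0$. Since $e_k=P_{(1^k)}$, we have
$A_ue_k=(u)_ke_k$, so positivity fails.

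(c) We use induction on $|\eta|\le d$, and for fixed $|\eta|$, induction on
$\|\eta\|^2$. By Lemma \ref{l.largest}, the inductive hypothesis applies to
every term on the right of (\ref{e.recB}). The scalar on the left is at
least $u-\a(d-1)$, which is positive. So $B_ux^\eta$ is monomial positive.

For the last assertion, take $n\ge|\lambda|$ and sum over the
rearrangements of $\lambda$. The case $\a=0$ follows by continuity. \qed

\noindent{\bf Proof of Theorem \ref{t.gauss}:} We work in degree
$d=|\lambda|$, with $\a=0$. Define $K$ by
$Ke_{\kappa'}=n(\kappa)e_{\kappa'}$, so that $\Gamma_t=t^K$. Write
$Km_\kappa=\sum_\tau K_{\kappa\tau}m_\tau$. The function $e_{\kappa'}$ is
$m_\kappa$ plus lower terms. Therefore $K_{\kappa\tau}=0$ unless
$\tau\le\kappa$, and $K_{\kappa\kappa}=n(\kappa)$.

By (\ref{e.zero}),
$$
A_u=u^dI-u^{d-1}K+(\mbox{lower powers of }u).
$$
The entries of $A_u$ are nonnegative for large $u$, by Theorem
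\ref{t.main}. Hence $K_{\kappa\tau}\le0$ for $\kappa\ne\tau$.

Fix $\mu$ and put $M=n(\mu)I-K$. The expression in the theorem is the
$(\lambda,\mu)$ entry of the formal power series
$$
(1+r)^M=\sum_{m\ge0}f_m(M)\,\frac{r^m}{m!}.
$$
For every polynomial $f$ we have
$$
f(M)_{\lambda\mu}=\sum_{\lambda=\kappa^0>\dots>\kappa^q=\mu}
M_{\kappa^0\kappa^1}\cdots M_{\kappa^{q-1}\kappa^q}\;f[a_0,\dots,a_q],
\qquad a_j=n(\mu)-n(\kappa^j).
$$
Indeed, for $f=z^b$ this is the expansion of a matrix power, since then
$f[a_0,\dots,a_q]=h_{b-q}(a_0,\dots,a_q)$. The off-diagonal entries of $M$
are nonnegative, and the $a_j$ are strictly decreasing nonnegative
integers. So Lemma \ref{l.divided} gives $f_m(M)_{\lambda\mu}\ge0$.

If $m>n(\mu)$, then $f_m$ vanishes at every $a_j$. The series is therefore
a polynomial. Its coefficients are integers because
$a_{\lambda\mu}(t)\in\Z[t]$. \qed

\section{Applications}

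\subsection{Laguerre's multiplier}

Every minor of $(e_{j-i})$ is zero or a skew Schur function, and so is a
nonnegative integer combination of the $m_\lambda$. Applying the ring
homomorphism $\Gamma_t$ and Theorem \ref{t.gauss}, we obtain:

\begin{corollary}\label{c.gauss}
In every minor of the Toeplitz matrix of the sequence
$\bigl(t^{k(k-1)/2}e_k(x)\bigr)_{k\ge0}$, the coefficient of $m_\nu(x)$ is
a nonnegative integer combination of the polynomials
$$
(1-t)^j\,t^{\,n(\nu)-j},\qquad 0\le j\le n(\nu).
$$
In particular, every minor is monomial positive for $0\le t\le1$.
\end{corollary}

\textbf{Example.} We have $m_3=e_1^3-3e_2e_1+3e_3$, so
$$
\Gamma_tm_3=m_3+(3-3t)\,m_{21}+(6-9t+3t^3)\,m_{111}.
$$
The last coefficient equals $6(1-t)^3+9(1-t)^2t$, in agreement with Theorem
\ref{t.gauss}.

\subsection{Sokal's conjecture}

Let $H$ be the ring homomorphism given by $He_k=e_k(x)e_k(y)$. By the dual
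Jacobi--Trudi identity, $D_{\lambda/\mu}=H(s_{\lambda'/\mu'})$. For
homogeneous $f\in\Lambda$, let $H_\ell(f)\in\Lambda$ be the sum of the
coefficients in $H(f)$ of the monomials
$y_1^{\beta_1}\cdots y_\ell^{\beta_\ell}$ with all $\beta_j>0$.

\begin{corollary}\label{c.average}
If $f$ is monomial positive, then $H_\ell(f)$ is monomial positive for
every $\ell$. This applies in particular to all the determinants
$D_{\lambda/\mu}$.
\end{corollary}

\noindent{\bf Proof:} Let $y=1^N$, that is, set $N$ of the variables equal
to $1$ and the others equal to $0$. Since $H(f)$ is symmetric in $y$, its
value is $\sum_\ell\binom N\ell H_\ell(f)$. On the other hand,
$e_k(1^N)=(N)_k/k!$, so by (\ref{e.zero}) the value is $A_NB_1f$, taken at
$\a=0$. By Theorem \ref{t.main}, $B_1f$ is monomial positive, and
$$
A_NB_1f=\sum_\ell(N)_\ell\,g_\ell
$$
with each $g_\ell$ monomial positive and independent of $N$. The two
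expressions agree for all $N$, so $H_\ell(f)=\ell!\,g_\ell$. \qed

For Schur functions we can keep one of the $y_j$ as a variable. The extra
step uses the positivity of the trace of a product of two orthogonal
projections. This argument is standard; see \cite{Siegl} for a more general
positivity theorem for determinants of positive semidefinite matrices.

\begin{corollary}\label{c.one}
For every skew shape and every $N\ge0$, the specialization of
$D_{\lambda/\mu}(x,y)$ at $y=(v,1^N)$ has nonnegative coefficients as a
polynomial in $v$ and the $x_i$.
\end{corollary}

\noindent{\bf Proof:} Let $Z=\mathrm{diag}(z_1,\dots,z_{N+1})$. Let $\Pi$
be the orthogonal projection of $\C^{N+1}$ onto the line spanned by
$(1,\dots,1)$, and put $Y=I+(v-1)\Pi$. Every principal minor of $Y$ of size
$k$ equals
$$
b_k=\frac{N+1-k+vk}{N+1}.
$$
The $k$-th elementary symmetric function of the eigenvalues of $YZ$ is
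therefore $b_ke_k(z)$.

Let $\rho$ be the polynomial representation of $GL_{N+1}$ with character
$s_{\lambda'/\mu'}$, equipped with an inner product invariant under the
unitary group. Then
$$
G(v,z):=\mathrm{tr}\,\rho(YZ)
=\det\bigl(b_{\lambda_i-\mu_j-i+j}\,e_{\lambda_i-\mu_j-i+j}(z)\bigr).
$$
We have $\rho(Z)=\sum_\eta z^\eta Q_\eta$, where the $Q_\eta$ are the
orthogonal projections onto the weight spaces. A unitary matrix independent
of $v$ conjugates $Y$ to $\mathrm{diag}(v,1,\dots,1)$. So likewise
$\rho(Y)=\sum_jv^jQ'_j$, with orthogonal projections $Q'_j$. Since
$\mathrm{tr}(Q'_jQ_\eta)\ge0$, the polynomial $G$ is a nonnegative
combination of the $v^jm_\kappa(z)$.

At $\a=0$, the homomorphism $A_{N+1}B_1$ sends $e_k$ to
$\binom{N+1}{k}e_k$. It kills $e_k$ for $k>N+1$, so it factors through the
ring of symmetric polynomials in $z_1,\dots,z_{N+1}$. By Theorem
\ref{t.main}, the image of $G$ is monomial positive. Finally,
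$$
\binom{N+1}{k}b_k=\binom Nk+v\binom N{k-1}=e_k(v,1^N),
$$
so this image is the required specialization of $D_{\lambda/\mu}$. \qed

\textbf{Remarks.} (1) The homomorphisms $A_MB_1$ for $M\in\N$, and
$\Gamma_t$ for $0\le t\le1$, preserve monomial positivity, so they can be
composed freely. Thus all Toeplitz minors of the sequence
$$
t^{k(k-1)/2}\,e_k(x)\,e_k(v,1^N)\,e_k(1^{M_1})\cdots e_k(1^{M_q})
$$
have nonnegative coefficients in $v$ and $x$.

(2) Our recursions work because the ratio of consecutive multipliers is
linear in $k$ or the reciprocal of a linear function. For general $y$ the
ratio $e_{k+1}(y)/e_k(y)$ does not factor in this way. The argument
therefore leaves open the positivity of the individual coefficients of
(\ref{e.sokal}).

\subsection{Chromatic symmetric functions}

Let $X_G$ be the chromatic symmetric function \cite{Stanley95} of a simple
graph $G$ on the vertex set $\{1,\dots,d\}$. Let $X_G^{(m)}$ be the sum of
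$X_{G'}$ over all simple graphs $G'$ obtained by adding $m$ edges to $G$.

\begin{corollary}\label{c.graphs}
If $X_G$ is $e$-positive, then so is $X_G^{(m)}$ for every $m$.
\end{corollary}

\noindent{\bf Proof:} Let $b$ be the number of non-edges of $G$. Consider a
proper coloring of $G$ whose color classes have sizes
$\gamma_1,\gamma_2,\dots$. Exactly $b-\sum_j\binom{\gamma_j}2$ non-edges
join vertices of different colors. The coloring remains proper precisely
when all the added edges are among these. In the notation of Lemma
\ref{l.dual}, it follows that
$$
\sum_mr^mX_G^{(m)}=(1+r)^b\,\Gamma_{1/(1+r)}^*X_G.
$$
Write $X_G=\sum_\mu c_\mu e_\mu$ with $c_\mu\ge0$. By that lemma, the
coefficient of $e_\lambda$ on the right is
$$
\sum_\mu c_\mu\,(1+r)^{b-n(\mu)}\cdot
(1+r)^{n(\mu)}a_{\lambda\mu}\Bigl(\frac1{1+r}\Bigr).
$$
Suppose that $c_\mu>0$. Then $m_{\mu'}$ occurs in $X_G$, since it occurs in
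$e_\mu$ and there is no cancellation. So $G$ has a proper coloring with
class sizes $\mu'$. Its $n(\mu)$ monochromatic pairs are all non-edges,
whence $b\ge n(\mu)$. The result now follows from Theorem \ref{t.gauss}.
\qed

The corollary applies to the graph with no edges, which gives the statement
in the introduction. By Hikita's theorem \cite{Hikita}, it also applies to
every unit interval graph.

\medskip

\textbf{Example.} The graphs with four vertices and three edges are twelve
paths, four claws, and four triangles with an isolated vertex. A claw has
$X=e_{211}-2e_{22}+5e_{31}+4e_4$, which is not $e$-positive. The sum over
all twenty graphs is $4e_{211}+16e_{22}+68e_{31}+64e_4$.

\subsection{Permutation characters}

We finish with the case $\a=1$. Let $\pi^\mu$ be the character of $S_d$
induced from the trivial character of the Young subgroup $S_\mu$. Let
$\mathrm{cyc}(w)$ be the number of cycles of $w$.

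\begin{corollary}
The class function
$$
g\longmapsto\sum_{w\in S_d}u^{\mathrm{cyc}(w)}\,\pi^\mu(w^{-1}g)
$$
is a nonnegative integer combination of the functions
$(u)_\ell\,\pi^\lambda$.
\end{corollary}

\noindent{\bf Proof:} Convolution with $u^{\mathrm{cyc}}$ multiplies the
irreducible character $\chi^\lambda$ by $\prod_{s\in\lambda}(u+c(s))$,
where $\a=1$ \cite{Jucys}. Under the characteristic map it therefore
becomes $A_u$, while $\pi^\mu$ becomes $h_\mu$. The operator $A_u$ is
diagonal in the Schur basis, so it is self-adjoint for the Hall inner
product. The coefficient of $h_\lambda$ in $A_uh_\mu$ is thus the
coefficient of $m_\mu$ in $A_um_\lambda$, and Theorem \ref{t.main} applies.
\qed

\end{document}
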